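\documentclass[12pt]{amsart}
\usepackage{times,amssymb,enumitem}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{proposition}[lemma]{Proposition}
\theoremstyle{remark}
\newtheorem*{example}{Example}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\loops}{\mathcal{L}}
\newcommand{\one}{\mathbf{1}}
\DeclareMathOperator{\Tr}{Tr}

\title[Zonal characters via principal minors]{Zonal characters via principal
minors\\ and Gaussian integrals}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give short proofs of the formulas of F\'eray and \'Sniady for zonal
polynomials, for zonal characters in Stanley's coordinates, and for zonal
Kerov polynomials. A zonal character is a derivative, at the identity matrix,
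of a product of principal minors. The negative powers of this product are
Gaussian integrals, so the character formula is Wick's formula with the number
of copies of each column set to $-2$. The formula for Kerov polynomials follows
by computing the Euler characteristic of a convex cone. No representation
theory is used.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Zonal polynomials}

\subsubsection{Background}
F\'eray and \'Sniady \cite{FSzonal} described the power-sum expansion of zonal
polynomials in terms of pair-partitions. Their central result is a formula for
the normalized coefficients of this expansion, the zonal characters, as
functions of the Young diagram. In this article we prove it directly from the
Gram--Schmidt definition of Jack polynomials. We also give new proofs of the
two other main results of \cite{FSzonal}. The three statements are recalled
below, and Section~\ref{sec:earlier} compares our proofs with the earlier ones.

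\subsubsection{Definition}
We follow the notation of Macdonald \cite{Mac}. A partition $\lambda$ is
identified with its Young diagram, $\lambda'$ is its conjugate, and $\leq$ is
the dominance order. Real symmetric functions carry the scalar product
\[ \langle p_\rho,p_\sigma\rangle=\delta_{\rho\sigma}\,z_\rho\,2^{\ell(\rho)},
\qquad z_\rho=\prod_i i^{m_i(\rho)}\,m_i(\rho)!, \]
where $\ell(\rho)$ is the number of parts and $m_i(\rho)$ is the multiplicity
of $i$. The \emph{zonal polynomials} $Z_\lambda=J^{(2)}_\lambda$ are
characterized by three properties \cite[VI.10 and VII (2.23)]{Mac}:
\begin{enumerate}[label=(Z\arabic*)]
\item\label{Z1} they are pairwise orthogonal;
\item\label{Z2} $Z_\lambda$ is a non-zero multiple of $m_\lambda$ plus a linear
combination of the $m_\nu$ with $\nu<\lambda$;
\item\label{Z3} the coefficient of $p_1^{|\lambda|}$ in $Z_\lambda$ is $1$.
\end{enumerate}

\subsection{The main result 1: a formula for zonal polynomials}
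A \emph{pair-partition} of $[2n]=\{1,\dots,2n\}$ is a partition into
two-element sets, which we also regard as an involution. For two
pair-partitions, $\loops(S_1,S_2)$ is the set of orbits of the group that they
generate. These orbits are called \emph{loops}; each is traversed by applying
$S_1$ and $S_2$ alternately. If the loops have sizes $2\rho_1,2\rho_2,\dots$,
we say that $(S_1,S_2)$ has \emph{type} $\rho$, and we put
\[ p_{\loops(S_1,S_2)}=p_\rho,\qquad
(-1)^{\loops(S_1,S_2)}=(-1)^{n-\ell(\rho)}. \]

For $\lambda\vdash n$, let $T$ be the diagram
$2\lambda=(2\lambda_1,2\lambda_2,\dots)$ with its boxes numbered
$1,\dots,2n$ row after row, and let $S=\{\{1,2\},\dots,\{2n-1,2n\}\}$. Call
$(S_1,S_2)$ \emph{$T$-admissible} if the columns of $T$ are stable under
$S\circ S_1$ and its rows are stable under $S_2$.

\begin{theorem}[\cite{FSzonal}]\label{thm:polynomials}
For every partition $\lambda$,
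\[ Z_\lambda=\sum_{(S_1,S_2)\ T\text{-admissible}}
(-1)^{\loops(S,S_1)}\,p_{\loops(S_1,S_2)}. \]
\end{theorem}

\subsection{Zonal characters}
Let $\mu\vdash k$ and $\lambda\vdash n$. Following Lassalle \cite{Las08}, the
\emph{zonal character} $\Sigma_\mu(\lambda)$ is defined to be $0$ if $k>n$, and
otherwise
\begin{equation}\label{eq:character}
\Sigma_\mu(\lambda)
=\binom{n-k+m_1(\mu)}{m_1(\mu)}z_\mu\,[p_\mu p_1^{n-k}]Z_\lambda
=\frac{\langle p_\mu p_1^{n-k},Z_\lambda\rangle}{2^{\ell(\mu)+n-k}\,(n-k)!}.
\end{equation}
We omit the superscript $(2)$ that characters, free cumulants and Kerov
polynomials carry in \cite{FSzonal}.

\subsection{The main result 2: formulas for zonal characters}

\subsubsection{Zonal characters and numbers of colorings}
For three pair-partitions of $[2k]$, let $N_{S_0,S_1,S_2}(\lambda)$ count the
maps $f$ from $[2k]$ to the boxes of $\lambda$ which give the same box to
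partners in $S_0$, the same column to partners in $S_1$, and the same row to
partners in $S_2$.

\begin{theorem}[\cite{FSzonal}]\label{thm:characters}
Let $\mu\vdash k$ and let $(S_1,S_2)$ have type $\mu$. Then
\begin{equation}\label{eq:main}
\Sigma_\mu=\frac{(-1)^k}{2^{\ell(\mu)}}\sum_{S_0}
(-2)^{|\loops(S_0,S_1)|}\,N_{S_0,S_1,S_2},
\end{equation}
the sum being over all pair-partitions of $[2k]$.
\end{theorem}

Let $G(S_0,S_1,S_2)$ be the bipartite graph whose black vertices are the loops
of $\loops(S_0,S_1)$ and whose white vertices are the loops of
$\loops(S_0,S_2)$; a black and a white loop are adjacent when they intersect.
For a bipartite graph $G$ without isolated vertices, let $N_G(\lambda)$ be the
number of ways to give a column to each black vertex and a row to each white
vertex so that every edge determines a box of $\lambda$. The column of $f(l)$
depends only on the black loop containing $l$, and its row only on the white
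one. Hence $N_{S_0,S_1,S_2}=N_{G(S_0,S_1,S_2)}$.

\subsubsection{Zonal characters in Stanley's coordinates}
Let $\mathbf p\times\mathbf q$ be the diagram with $\mathsf p_i$ rows of length
$\mathsf q_i$ for $1\leq i\leq s$, where
$\mathsf q_1\geq\dots\geq\mathsf q_s$.

\begin{theorem}[\cite{FSzonal}]\label{thm:stanley}
With $\mu$, $S_1$, $S_2$ as above,
\[ \Sigma_\mu(\mathbf p\times\mathbf q)=\frac{(-1)^k}{2^{\ell(\mu)}}
\sum_{S_0}\ \sum_{\varphi\colon\loops(S_0,S_2)\to[s]}\
\prod_{w\in\loops(S_0,S_2)}\mathsf p_{\varphi(w)}
\prod_{v\in\loops(S_0,S_1)}(-2\mathsf q_{\psi(v)}), \]
where $\psi(v)$ is the largest value of $\varphi$ on the loops of
$\loops(S_0,S_2)$ which meet $v$.
\end{theorem}

\subsection{Kerov polynomials}
Let $D_s\lambda$ be obtained from $\lambda$ by replacing each box with an
$s\times s$ square. As in \cite{FSzonal}, the anisotropic \emph{free cumulants}
are
\begin{equation}\label{eq:free}
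R_{k+1}(\lambda)=\lim_{s\to\infty}\frac{2}{(2s)^{k+1}}\,
\Sigma_{(k)}(D_s\lambda),\qquad k\geq1.
\end{equation}
Define the cumulants $\kappa_\mu$ of the characters recursively by
\begin{equation}\label{eq:cumulants}
\Sigma_\mu=\sum_{\pi}\prod_{J\in\pi}\kappa_{(\mu_j)_{j\in J}},
\end{equation}
where $\pi$ runs over the set partitions of $[\ell(\mu)]$. Every $\Sigma_\mu$
is a polynomial in $R_2,R_3,\dots$ \cite{Las09}, so one can define the
(generalized) \emph{zonal Kerov polynomial} $K_\mu$ by
\[ (-1)^{\ell(\mu)-1}\kappa_\mu=K_\mu(R_2,R_3,\dots). \]
The existence of $K_\mu$, which the next statement presupposes, is all that we
take from \cite{Las09}.

\subsection{The main result 3: coefficients of zonal Kerov polynomials}

\begin{theorem}[\cite{FSzonal}]\label{thm:kerov}
Let $\mu\vdash k$, let $(S_1,S_2)$ have type $\mu$, and let
$R_2^{s_2}R_3^{s_3}\cdots$ be a monomial. Put $e=\sum_i is_i$. Then
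\[ (-1)^{k+\ell(\mu)+e}\,2^{\ell(\mu)-e}\,
\big[R_2^{s_2}R_3^{s_3}\cdots\big]K_\mu \]
counts the pairs formed by a pair-partition $S_0$ of $[2k]$ and a map
$q\colon\loops(S_0,S_1)\to\{2,3,\dots\}$ such that:
\begin{enumerate}[label=(\alph*)]
\item the group generated by $S_0,S_1,S_2$ is transitive on $[2k]$;
\item $|\loops(S_0,S_1)|=\sum_i s_i$;
\item $|\loops(S_0,S_2)|=\sum_i(i-1)s_i$;
\item $|q^{-1}(i)|=s_i$ for every $i$;
\item for every non-empty proper subset $A$ of $\loops(S_0,S_1)$, more than
$\sum_{v\in A}(q(v)-1)$ loops of $\loops(S_0,S_2)$ meet a loop of $A$.
\end{enumerate}
\end{theorem}

\subsection{Earlier work}\label{sec:earlier}

\subsubsection{Zonal polynomials and characters}
In \cite{FSzonal}, Theorem~\ref{thm:polynomials} is obtained from James'
description of the spherical functions of $(\mathrm{GL}_d(\R),\mathrm O_d)$,
using Schur--Weyl duality and Young symmetrizers.
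Theorem~\ref{thm:characters} is then deduced by counting injective fillings,
treating the parts equal to $1$, and removing injectivity with a sign-reversing
involution. Ben Dali and Do\l\k{e}ga \cite{BD} later proved a formula for all
values of the Jack parameter. Their much longer argument combines a
characterization of Jack characters among shifted symmetric functions with
commutation relations for differential operators.

Our proof uses none of these steps. It evaluates one derivative in two ways
(Propositions~\ref{prop:derivative} and~\ref{prop:wick}), and it does not pass
through Theorem~\ref{thm:polynomials}. Several ingredients are classical.
\begin{itemize}
\item The representation of $Z_\lambda$ as a Gaussian average of principal
minors is known from Kates \cite{Kates} and Takemura \cite[Section~3.3]{Tak}.
We prove it from \ref{Z1}--\ref{Z3}.
\item The pairing of polynomials in a symmetric matrix by differentiation
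appears in \cite{Rich,FK}. Proposition~\ref{prop:derivative} can be viewed as a
form of the binomial formula for zonal polynomials \cite{FK,OO}.
\item Gaussian matrices supported on a Young diagram were considered in
\cite[Section~3.1]{FSannals}. There it is observed, after the character formula
for the symmetric groups has been proved, that their moments are given by the
same sum without signs. For other uses of Gaussian matrices in this subject see
\cite{HSS,LT,Thi}.
\item Continuing a Gaussian integral in the number of copies is the replica
trick of physicists.
\end{itemize}
Our contribution is to combine them into a direct proof of \eqref{eq:main}.

\subsubsection{Kerov polynomials}
The proof of Theorem~\ref{thm:kerov} in \cite{FSzonal} refers to the long
argument of Do\l\k{e}ga, F\'eray and \'Sniady \cite{DFS} for the symmetric
groups. F\'eray \cite[Section~6]{Fer} simplified that argument by treating a
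signed count of colorings as a linear functional, which he shows to be well
defined by determining the linear relations between the generating series of
bipartite graphs. We follow this strategy. Admissible colorings, sums over
chains, the use of Euler characteristics and the obstruction given by a
disconnecting edge all go back to \cite{DFS}. What we add is a short proof, by
convexity, that the functional is well defined (Lemma~\ref{lem:euler} and
Proposition~\ref{prop:morphism}).

\subsection{Overview of the paper}
The main results 1, 2 and 3 are proved in Sections~\ref{sec:polynomials},
\ref{sec:characters} and~\ref{sec:kerov}, in this order.

\section{Formulas for zonal polynomials}\label{sec:polynomials}

\subsection{Preliminaries}
Fix $\lambda\vdash n$ and $d\geq\ell(\lambda)$. Let $Y=(y_{ab})$ be the generic
symmetric $d\times d$ matrix, and let $Y_{[c]}$ be its upper left $c\times c$
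block. We set
\[ \Delta_\lambda(Y)=\prod_{j=1}^{\lambda_1}\det Y_{[\lambda'_j]},
\qquad
\partial=(\partial_{ab}),\quad
\partial_{ab}=(1+\delta_{ab})\frac{\partial}{\partial y_{ab}}. \]
The polynomial $\Delta_\lambda$ is homogeneous of degree $n$, and
$\Delta_\lambda(I)=1$. A symmetric function is evaluated at a matrix $A$ with
commuting entries by the rule $p_r(A)=\Tr A^r$. In particular, $e_c(A)$ is the
sum of the principal minors of size $c$.

For a symmetric matrix $M$, the operator $\frac12\Tr(M\partial)$ is the
derivative in the direction $M$. So, for a homogeneous polynomial $h$ of degree
$j$, Taylor's formula reads
\begin{equation}\label{eq:taylor}
h(M)=\frac1{j!}\Big(\frac12\Tr(M\partial)\Big)^j h.
\end{equation}

We need two standard facts about independent standard real Gaussian variables.
First, if $x$ is a vector of such variables and $A$ is a small real symmetric
matrix, diagonalizing $A$ gives
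\begin{equation}\label{eq:gauss}
\E\exp\Big(\frac12x^TAx\Big)=\det(I-A)^{-1/2}
=\exp\sum_{r\geq1}\frac{p_r(A)}{2r}.
\end{equation}
Second, by \emph{Wick's formula}, the expectation of a product of $2k$ such
variables, with repetitions allowed, is the number of pair-partitions of the
factors in which each pair consists of two occurrences of the same variable.

\subsection{Zonal polynomials and principal minors}
Let $F_\lambda$ be the homogeneous symmetric function of degree $n$ such that
\begin{equation}\label{eq:F}
\langle f,F_\lambda\rangle=f(\partial)\Delta_\lambda
\end{equation}
for all homogeneous symmetric functions $f$ of degree $n$. The right-hand side
is a number, because the order of the operator equals the degree of the
polynomial.

\begin{lemma}\label{lem:average}
Let $x_1,\dots,x_N$ be independent standard Gaussian vectors in $\R^d$, and let
$M=\sum_i t_i\,x_ix_i^T$. Then $F_\lambda(t_1,\dots,t_N)=\E\,\Delta_\lambda(M)$.
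\end{lemma}

\begin{proof}
By independence and \eqref{eq:gauss},
\[ \E\exp\Big(\frac12\Tr(MA)\Big)=\exp\sum_{r\geq1}\frac{p_r(t)p_r(A)}{2r}
=\sum_\rho\frac{p_\rho(t)\,p_\rho(A)}{z_\rho2^{\ell(\rho)}}. \]
The terms of degree $n$ form a polynomial identity in the entries of $A$.
Substitute $A=\partial$ in it and apply both sides to $\Delta_\lambda$. The
left-hand side gives $\E\,\Delta_\lambda(M)$ by \eqref{eq:taylor}, and the
right-hand side gives $F_\lambda(t)$ by \eqref{eq:F}.
\end{proof}

\begin{proposition}\label{prop:zonal}
We have $F_\lambda=Z_\lambda$.
\end{proposition}

\begin{proof}
We use twice the identity $\sum_j\min(r,\nu'_j)=\nu_1+\dots+\nu_r$.

\emph{Triangularity.} Take $N\geq n$ in Lemma~\ref{lem:average}. The minor
$\det M_{[c]}$ has degree $c$ in $t$. It has degree at most $1$ in each $t_i$,
since $t_i$ multiplies a matrix of rank at most one. Its total degree in
$t_1,\dots,t_r$ is therefore at most $\min(r,c)$, and that of
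$\Delta_\lambda(M)$ is at most $\lambda_1+\dots+\lambda_r$. Hence $F_\lambda$
is a combination of the $m_\nu$ with $\nu\leq\lambda$.

\emph{Orthogonality.} Let $\nu\vdash n$ and suppose that
$\langle e_{\nu'},F_\lambda\rangle=e_{\nu'}(\partial)\Delta_\lambda$ is not
zero. Then $e_{\nu'}(Y)$ and $\Delta_\lambda(Y)$ have a monomial in common. Fix
$r$, and give $y_{ab}$ the weight $0$, $1$ or $2$ according to how many of its
two indices are at most $r$. Every monomial of the principal minor indexed by a
set $C$ has weight $2|C\cap[r]|$. Thus the monomials of $\Delta_\lambda$ have
weight $2(\lambda_1+\dots+\lambda_r)$, while those of $e_{\nu'}$ have weight at
most $2(\nu_1+\dots+\nu_r)$. This holds for all $r$, so $\lambda\leq\nu$.

\emph{Conclusion.} Let $V$ be the span of the $m_\nu$ with $\nu<\lambda$. It is
also spanned by the $Z_\nu$ with $\nu<\lambda$, by \ref{Z2}. It is spanned by
the $e_{\nu'}$ with $\nu<\lambda$ as well, since $e_{\nu'}$ is $m_\nu$ plus
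lower terms \cite[I~(2.3)]{Mac}. We have shown that $F_\lambda$ lies in
$\R Z_\lambda\oplus V$ and is orthogonal to $V$. By \ref{Z1}, it is a multiple
of $Z_\lambda$. Finally, \eqref{eq:taylor} with $M=I$ gives
\[ [p_1^n]F_\lambda=\frac{p_1(\partial)^n\Delta_\lambda}{2^nn!}
=\Delta_\lambda(I)=1, \]
and we conclude by \ref{Z3}.
\end{proof}

\subsection{Proof of Theorem \ref{thm:polynomials}}
We expand $Z_\lambda(t)=\E\,\Delta_\lambda(M)$. Let $r(l)$ be the row of $T$
containing $l$. The columns of $T$ are stable under $S\circ S_1$ exactly when
$S_1$ matches column $2j-1$ with column $2j$ for every $j$. Such an $S_1$
amounts to one permutation of $[\lambda'_j]$ for each $j$, and the cycles of
these permutations correspond to the loops of $\loops(S,S_1)$. Expanding the
determinants, we get
\[ \Delta_\lambda(M)=\sum_{S_1}(-1)^{\loops(S,S_1)}
\prod_{\{l,l'\}\in S_1}M_{r(l)r(l')}. \]
Since $M_{ab}=\sum_it_ix_{i,a}x_{i,b}$, the last product equals
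\[ \sum_{\substack{i\colon[2n]\to[N]\\ i\circ S_1=i}}\
\prod_{\{l,l'\}\in S_1}t_{i(l)}\prod_{l\in[2n]}x_{i(l),r(l)}. \]
By Wick's formula, the expectation of $\prod_l x_{i(l),r(l)}$ is the number of
pair-partitions $S_2$ with $r\circ S_2=r$ and $i\circ S_2=i$. The first
condition completes the definition of $T$-admissibility. For fixed $(S_1,S_2)$,
the map $i$ ranges over the maps which are constant on the loops of
$\loops(S_1,S_2)$, and the sum over $i$ is $p_{\loops(S_1,S_2)}(t)$. \qed

\section{Formulas for zonal characters}\label{sec:characters}

In this section $\mu\vdash k$, and $(S_1,S_2)$ has type $\mu$.

\subsection{Zonal characters as derivatives}

\begin{proposition}\label{prop:derivative}
We have $2^{\ell(\mu)}\,\Sigma_\mu(\lambda)
=\big(p_\mu(\partial)\Delta_\lambda\big)(I)$.
\end{proposition}

\begin{proof}
If $k>n$, both sides vanish. Otherwise $p_\mu(\partial)\Delta_\lambda$ is
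homogeneous of degree $n-k$. By \eqref{eq:taylor}, \eqref{eq:F} and
Proposition~\ref{prop:zonal}, its value at $I$ is
\[ \frac{p_1(\partial)^{n-k}p_\mu(\partial)\Delta_\lambda}{2^{n-k}(n-k)!}
=\frac{\langle p_\mu p_1^{n-k},Z_\lambda\rangle}{2^{n-k}(n-k)!}. \]
Now compare with \eqref{eq:character}.
\end{proof}

\begin{example}
For $\lambda=(1,1)$ we have $\Delta_\lambda=y_{11}y_{22}-y_{12}^2$ and
$p_2(\partial)=\partial_{11}^2+2\partial_{12}^2+\partial_{22}^2$. Hence
$\Sigma_{(2)}(\lambda)=-2$, in agreement with $Z_{(1,1)}=p_1^2-p_2$.
\end{example}

\subsection{Gaussian matrices supported on a Young diagram}

\begin{proposition}\label{prop:wick}
For every real number $m$,
\begin{equation}\label{eq:wick}
\big(p_\mu(\partial)\Delta_\lambda^{-m/2}\big)(I)
=(-1)^k\sum_{S_0}m^{|\loops(S_0,S_1)|}\,N_{S_0,S_1,S_2}(\lambda).
\end{equation}
\end{proposition}

\begin{proof}
Since $\Delta_\lambda(I)=1$, the chain rule shows that the left-hand side is a
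polynomial in $m$. So we may assume that $m$ is a positive integer.

Let $m\lambda$ be the diagram in which each column of $\lambda$ is repeated $m$
times. Let $X$ be the $d\times m\lambda_1$ matrix with independent standard
Gaussian entries in the boxes of $m\lambda$ and zeros elsewhere. Applying
\eqref{eq:gauss} to each column of $X$, we get, for $Y$ close to $I$,
\[ \Delta_\lambda(Y)^{-m/2}
=\E\exp\Big(-\frac12\Tr\big((Y-I)XX^T\big)\Big). \]
The integral converges near $I$, so we may differentiate under the expectation.
The operator $\partial_{ab}$ multiplies the exponential by $-(XX^T)_{ab}$.
Therefore the left-hand side of \eqref{eq:wick} is $(-1)^k\,\E\,p_\mu(XX^T)$.

Each term of $\Tr(XX^T)^r$ is a cyclic product of $2r$ entries of $X$, in which
consecutive factors share alternately a column and a row. Placing these factors
along the loops of $\loops(S_1,S_2)$ gives
\[ p_\mu(XX^T)=\sum_f\prod_{l\in[2k]}X_{f(l)}, \]
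where $f\colon[2k]\to m\lambda$ gives the same column to partners in $S_1$ and
the same row to partners in $S_2$. By Wick's formula, the expectation of this
sum is $\sum_{S_0}N_{S_0,S_1,S_2}(m\lambda)$. Finally,
\[ N_{S_0,S_1,S_2}(m\lambda)=m^{|\loops(S_0,S_1)|}N_{S_0,S_1,S_2}(\lambda), \]
because each black vertex chooses one of the $m$ copies of its column.
\end{proof}

\subsection{Proofs of Theorems \ref{thm:characters} and \ref{thm:stanley}}
Theorem~\ref{thm:characters} is the case $m=-2$ of
Proposition~\ref{prop:wick}, combined with Proposition~\ref{prop:derivative}.

To compute $N_{G(S_0,S_1,S_2)}(\mathbf p\times\mathbf q)$, choose for each
white vertex $w$ one of the $s$ groups of rows, say $\varphi(w)$, and then one
of the $\mathsf p_{\varphi(w)}$ rows of this group. A black vertex $v$ may take
any column which meets the shortest row chosen by its neighbors, and there are
$\mathsf q_{\psi(v)}$ of them. Substituting this count in \eqref{eq:main}
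proves Theorem~\ref{thm:stanley}. \qed

\section{Kerov polynomials}\label{sec:kerov}

We construct an algebra homomorphism which sends the free cumulants to
multiples of independent variables, and we apply it to \eqref{eq:main}.

\subsection{Admissible colorings}
Let $G$ be a bipartite graph without isolated vertices. Write $B$ for its set
of black vertices, $c(G)$ for its number of components, and $\Gamma(A)$ for the
set of neighbors of $A\subseteq B$. Call $A$ \emph{closed} if it is the set of
black vertices of a union of components. For $q\colon B\to\{2,3,\dots\}$, put
\[ \delta(A)=|\Gamma(A)|-\sum_{v\in A}\big(q(v)-1\big). \]
The coloring $q$ is \emph{balanced} if $\delta(B)=0$. It is \emph{admissible}
if $\delta(A)=0$ for all closed $A$ and $\delta(A)>0$ for all other $A$. If $q$
is balanced, then
\begin{equation}\label{eq:complement}
\delta(A)+\delta(B\setminus A)=|\Gamma(A)\cap\Gamma(B\setminus A)|,
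\end{equation}
and the right-hand side vanishes exactly when $A$ is closed. A \emph{chain} of
length $s$ is a sequence
$\emptyset=A_0\subsetneq A_1\subsetneq\dots\subsetneq A_s=B$.

We use the Euler characteristic $\chi$ of semialgebraic sets
\cite[Chapter~4]{vdD}. It is additive on disjoint unions and multiplicative on
products. It equals $(-1)^{\dim}$ on a non-empty relatively open convex
polyhedron, and $1$ on a non-empty compact convex one. It follows that a closed
convex polyhedral cone has $\chi=0$ unless it is a linear subspace. Indeed,
such a cone is the product of a subspace and a non-zero pointed cone, and the
latter is the disjoint union of its apex and a copy of $P\times(0,\infty)$ for
a polytope $P$.

\begin{lemma}\label{lem:euler}
For a balanced coloring $q$,
\[ \sum_{\substack{\text{chains with}\\ \delta(A_i)\leq0\text{ for all }i}}
(-1)^s=
\begin{cases}(-1)^{c(G)}&\text{if $q$ is admissible,}\\
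0&\text{otherwise.}\end{cases} \]
\end{lemma}

\begin{proof}
Consider on $\R^B$ the convex function
\[ \phi(x)=\sum_{w\text{ white}}\ \max_{v\text{ adjacent to }w}x_v
-\sum_{v\in B}\big(q(v)-1\big)x_v \]
and the closed convex polyhedral cone $Q=\{\phi\leq0\}$. Sorting the
coordinates partitions $\R^B$ into relatively open cones, one of dimension $s$
for each chain of length $s$:
\[ C=\big\{t_1\one_{A_1}+\dots+t_s\one_{A_s}:
t_1,\dots,t_{s-1}>0,\ t_s\in\R\big\}. \]
On $C$ we have $\phi=\sum_{i<s}t_i\,\delta(A_i)$. If all $\delta(A_i)\leq0$,
then $Q\cap C=C$ and $\chi(Q\cap C)=(-1)^s$. Otherwise $Q\cap C$ is either
empty or the disjoint union of two relatively open cones of dimensions $s$ and
$s-1$, so $\chi(Q\cap C)=0$. The sum in the statement is therefore $\chi(Q)$.

If $q$ is admissible, then $x\in Q$ exactly when all the sets of its chain are
closed, that is, when $x$ is constant on each component. So $Q$ is a subspace
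of dimension $c(G)$.

It remains to show that if $Q$ is a subspace, then $q$ is admissible. Note that
$\phi(\one_A)=\delta(A)$. If $\delta(A)\leq0$, then $Q$ contains $\one_A$ and
$\one_B$, hence their difference, so $\delta(B\setminus A)\leq0$. By
\eqref{eq:complement}, $\delta(A)=0$ and $A$ is closed. Thus $\delta$ is
non-negative, and positive on the sets which are not closed. By
\eqref{eq:complement} again, it vanishes on the closed sets.
\end{proof}

\subsection{A homomorphism on functions of Young diagrams}
Since $N_{G\sqcup G'}=N_GN_{G'}$, the functions $N_G$ span an algebra
$\mathcal A$. Its unit comes from the empty graph.

\begin{proposition}\label{prop:morphism}
There is an algebra homomorphism $\Phi\colon\mathcal A\to\R[r_2,r_3,\dots]$
such that
\begin{equation}\label{eq:Phi}
\Phi(N_G)=(-1)^{c(G)}\sum_{q\text{ admissible}}\ \prod_{v\in B}r_{q(v)}.
\end{equation}
\end{proposition}

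\begin{proof}
The right-hand side of \eqref{eq:Phi} is multiplicative on disjoint unions. So
we only have to show that it satisfies every linear relation satisfied by the
functions $N_G$. By Lemma~\ref{lem:euler}, it equals
\[ \sum_{\text{chains}}(-1)^s
\sum_{\substack{q\text{ balanced}\\ \delta(A_i)\leq0\text{ for all }i}}\
\prod_{v\in B}r_{q(v)}. \]
The inner sum depends only on the \emph{profile} of the chain, by which we mean
the list of the numbers
\[ \beta_i=|A_i\setminus A_{i-1}|,\qquad
\omega_i=|\Gamma(A_i)\setminus\Gamma(A_{i-1})|\qquad(1\leq i\leq s). \]
It therefore suffices to recover linearly, from the function $N_G$, the number
of chains with a given profile.

Let $\lambda$ have $a_i$ columns of height $h_i$ for $1\leq i\leq s$, where
$h_1\leq\dots\leq h_s$. Choosing the columns first and then the rows gives
\[ N_G(\lambda)=\sum_{g\colon B\to[s]}\ \prod_{v\in B}a_{g(v)}
\prod_{w\text{ white}}h_{\min\{g(v)\,:\,v\text{ adjacent to }w\}}. \]
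This polynomial in the $a_i$ and $h_i$ is determined by its values on such
diagrams. Surjective maps $g$ correspond to chains through
$A_i=g^{-1}([i])$. Hence, when all $\beta_i\geq1$, the coefficient of
$\prod_ia_i^{\beta_i}h_i^{\omega_i}$ is the number of chains with profile
$(\beta_i,\omega_i)_i$.
\end{proof}

\begin{lemma}\label{lem:free}
For $k\geq1$ we have $R_{k+1}\in\mathcal A$ and
$\Phi(R_{k+1})=(-2)^{-k}\,r_{k+1}$.
\end{lemma}

\begin{proof}
Let $(S_1,S_2)$ have type $(k)$. Each graph $G=G(S_0,S_1,S_2)$ is connected.
It has at most $k$ edges, since every edge comes from a pair of $S_0$. So it
has at most $k+1$ vertices, and if it has $k+1$ it is a tree. Passing from
$\lambda$ to $D_s\lambda$ multiplies $N_G$ by one factor $s$ per vertex. Hence
\eqref{eq:main} and \eqref{eq:free} give
\[ R_{k+1}=\frac{(-1)^k}{2^{k+1}}
\sum_{S_0:\ G\text{ has }k+1\text{ vertices}}(-2)^{|B|}\,N_G. \]

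A tree with at least two black vertices has no admissible coloring. Indeed,
delete an edge at a white vertex of degree at least $2$, and let $A$ be the set
of black vertices on one side. Neither $A$ nor $B\setminus A$ is closed, so
admissibility would make the left-hand side of \eqref{eq:complement} at least
$2$. But the right-hand side is $1$.

Only the terms with one black and $k$ white vertices remain. The condition
$|\loops(S_0,S_2)|=k$ means that $S_0=S_2$, and then $G$ is a star with a black
center and $\Phi(N_G)=-r_{k+1}$. Thus
$\Phi(R_{k+1})=(-1)^k2^{-k-1}(-2)(-r_{k+1})$, as claimed.
\end{proof}

\subsection{Proof of Theorem \ref{thm:kerov}}
The components of $G(S_0,S_1,S_2)$ correspond to the orbits of the group
generated by $S_0,S_1,S_2$. These orbits are unions of loops of
$\loops(S_1,S_2)$, so they define a set partition $\pi$ of $[\ell(\mu)]$. Each
term of \eqref{eq:main}, including its prefactor, is multiplicative over the
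orbits. Grouping the terms according to $\pi$ and comparing with
\eqref{eq:cumulants}, we see by induction on $\ell(\mu)$ that $\kappa_\mu$ is
the part of \eqref{eq:main} in which the graph is connected. Therefore
\[ K_\mu(R_2,R_3,\dots)=\frac{(-1)^{k+\ell(\mu)-1}}{2^{\ell(\mu)}}
\sum_{S_0\text{ satisfying (a)}}(-2)^{|\loops(S_0,S_1)|}\,N_{G(S_0,S_1,S_2)}. \]
Apply $\Phi$, and put $u_i=(-2)^{1-i}r_i$. By Lemma~\ref{lem:free},
$\Phi(R_i)=u_i$. Since $-2r_i=(-2)^iu_i$, we obtain the following identity in
the independent variables $u_i$:
\[ K_\mu(u_2,u_3,\dots)=\frac{(-1)^{k+\ell(\mu)}}{2^{\ell(\mu)}}
\sum_{S_0\text{ satisfying (a)}}\ \sum_{q\text{ admissible}}\
\prod_{v\in\loops(S_0,S_1)}(-2)^{q(v)}u_{q(v)}. \]
A pair $(S_0,q)$ contributes to the monomial $u_2^{s_2}u_3^{s_3}\cdots$ exactly
when (d) holds, and then the product equals
$(-2)^e\,u_2^{s_2}u_3^{s_3}\cdots$. Condition (b) follows from (d). Given (a)
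and (d), the admissibility of $q$ is the conjunction of (c) and (e). This
proves the theorem. \qed

\end{document}
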